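# The computational limit of sure screening under sparse eigenvalue conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sure screening asks for an efficient procedure that discards most covariates and keeps the relevant ones. We locate, almost exactly, the sparse eigenvalue condition at which this becomes impossible. For $s$ relevant variables, convex programming succeeds when $\phi_+(\tau s)/\phi_-(s+\tau s)<4\tau+1$. Under the randomized Exponential Time Hypothesis, we prove that every polynomial-time procedure fails once this ratio may exceed $4\tau+1+1/(4\tau)$. This holds even for identifiable, noiseless models. In compressed sensing terms, basis pursuit succeeds when $\delta_{2s}<0.707$, and no polynomial-time algorithm succeeds under the promise $\delta_{2s}\le0.745$.

## 1. Introduction

Fan, Ma and Dai [1] extended the sure screening of Fan and Lv [2] to the varying coefficient model
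$$Y=\sum_{j=1}^p\beta_j(W)X_j+\varepsilon. \tag{1}$$
Their theorem requires every relevant variable to be marginally visible. When this fails, they propose iterative procedures without guarantees. The underlying question is: **for which designs can any efficient procedure screen?**

For a matrix $A$ with $p$ columns, let $\phi_-(k)$ and $\phi_+(k)$ be the minimum and maximum of $\|Ax\|^2$ over $k$-sparse unit vectors. For a covariance matrix $\Sigma$, use $x^\top\Sigma x$ instead. The restricted isometry constant is $\delta_k=\max\{1-\phi_-(k),\,\phi_+(k)-1\}$.

If $\phi_-(2s)>0$, exhaustive search recovers every $s$-sparse $\beta$ from $A\beta$. All known efficient methods need more.

### Previous results

*Algorithms.* Guarantees for the Lasso and the Dantzig selector require the ratio of sparse eigenvalues at order about $k$ to be at most a constant times $k/s$ [3, 4]. Cai and Zhang [5] proved that basis pursuit succeeds if $\delta_{ts}<\sqrt{1-1/t}$, for $t\ge4/3$. This is sharp for basis pursuit [5, 6], but says nothing about other algorithms.

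*Lower bounds.*

- Sparse regression is hard for general designs [7, 8, 9], and there are average-case lower bounds [10, 11, 12]. These results do not give hardness at a bounded sparse condition number.
- Certifying the restricted isometry property is hard [13]. That is a different problem from recovery when the property is promised.
- The closest result is due to Lin, Mirrokni and Woodruff [14]. Under the Small-Set Expansion Hypothesis, they prove a conjecture of Axiotis and Sviridenko [15]: at condition number $\kappa$, one cannot efficiently match the best $s$-sparse least squares fit using $O(s\kappa^{1-\gamma})$ variables. Their designs have full column rank, so recovering $\beta$ from $A\beta$ is trivial for them. The hardness comes from misspecification.

To my knowledge, no earlier result excludes a polynomial-time algorithm that works whenever $\delta_{2s}\le0.99$.

### New results

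The randomized Exponential Time Hypothesis (rETH) says that, for some $\delta>0$, no bounded-error algorithm decides 3SAT on $\nu$ variables in time $O(2^{\delta\nu})$.

Suppose the input is $(A,y,s)$, where $A$ is rational, $y=A\mathbf 1_S$ and $|S|=s$. An algorithm **$(\gamma,\rho)$-screens** if, with probability at least $2/3$, it outputs a set $T$ with
$$|T|\le s^{1+\gamma},\qquad |T\cap S|\ge\rho s. \tag{2}$$
Exact recovery implies (2). So does sure screening down to $s^{1+\gamma}$ variables.

**Theorem 1.** *Assume rETH. There is an absolute constant $\gamma>0$ with the following property. For any fixed $\rho\in(0,1]$, $\epsilon>0$, $\tau\ge1$ and $t\ge2$, no randomized polynomial-time algorithm $(\gamma,\rho)$-screens on either of these classes:*

*(a) designs satisfying, for $k=\lceil\tau s\rceil$,*
$$\frac{\phi_+(k)}{\phi_-(s+k)}\le 2\tau+1+\sqrt{4\tau^2+1}+\epsilon;$$

*(b) designs satisfying*
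$$\delta_{\lceil ts\rceil}\le\frac{1+\sqrt{1-1/t}}{3-\sqrt{1-1/t}}+\epsilon .$$

*Both statements hold even if $A$ has $O(s\log p)$ rows.*

**Theorem 2.** *Assume rETH. In model (1), let $X\sim N(0,\Sigma)$, $W\sim U[0,1]$ and $\varepsilon\sim N(0,\sigma^2)$ be independent, with $\sigma\ge0$ fixed. Let $\beta_j\equiv1$ on $S$ and $\beta_j\equiv0$ elsewhere. Suppose $\Sigma$ is known and is promised to satisfy (a), or promised to satisfy (b). No procedure using $\mathrm{poly}(p)$ samples and time achieves (2) with probability $2/3$ on all such models.*

The construction also gives a linear lower bound for the problem of [14, 15], under rETH in place of Small-Set Expansion. This matches the $O(\kappa s)$ upper bound of [15] up to a constant factor.

**Theorem 3.** *Assume rETH, and fix $\kappa>1$ and $1\le t<(\kappa+1)/2$. Consider inputs $(A,y,s)$ for which $A^\top A$ has condition number at most $\kappa$. No randomized polynomial-time algorithm finds, on every such input and with probability $2/3$, a $ts$-sparse $x$ with*
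$$\|Ax-y\|^2\le\min_{\|z\|_0\le s}\|Az-y\|^2+1.$$

To show how tight Theorems 1 and 2 are, we record the positive side in a form that covers model (1). After a spline expansion, variable $j$ contributes a block $A_j$ of columns. Then $y=A\beta+e$, where $e$ contains the noise and the approximation error. In the next statement, sparsity counts blocks. It is a routine variant of arguments in [4, 5] and is not claimed as new.

**Proposition 4.** *Let $\beta$ be $s$-sparse and $\max_j\|A_j^\top e\|\le\lambda$. Write $\phi_+=\phi_+(k)$ and $\phi_-=\phi_-(s+k)$. Suppose $\phi_+/\phi_-<1+4k/s$, that is, $\Delta:=4\phi_--(\phi_+-\phi_-)s/k>0$. Let $\hat\beta$ minimize $\sum_j\|x_j\|$ subject to $\max_j\|A_j^\top(y-Ax)\|\le\lambda$. Then*
$$\max_j\|\hat\beta_j-\beta_j\|\le 8\lambda\sqrt{s+k}/\Delta .$$

So thresholding $\hat\beta$ finds the support whenever each nonzero block exceeds twice this bound. No marginal condition is needed. The resulting picture is:

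| Quantity | Polynomial time below | Hard above |
|---|---|---|
| $\phi_+(\tau s)/\phi_-(s+\tau s)$ | $4\tau+1$ | $4\tau+1+\frac1{4\tau}$ |
| $\phi_+(s)/\phi_-(2s)$ | $5$ | $5.237$ |
| $\phi_+(5s)/\phi_-(6s)$ | $21$ | $21.05$ |
| $\delta_{2s}$ | $0.7071$ | $0.7446$ |
| $\delta_{3s}$ | $0.8164$ | $0.8320$ |

The narrow intervals between the two columns remain open. The lower bounds are worst-case over the stated classes of designs.

### Idea of the proof

Let $F$ be the Hadamard transform on $\mathbb F_2^N$. If $\Lambda$ is a subspace of dimension $N/2$, then $F\mathbf 1_\Lambda=\mathbf 1_{\Lambda^\perp}$. This is the classical extremal case of the uncertainty principle [16], and it gives a sparse null vector of $[F,-I]$.

We encode the solution of a quadratic system in $\Lambda$ and keep only the columns whose indices pass certain tests. Additive combinatorics shows that any sparse near-dependency must come from a subspace. The tests exclude every subspace except $\Lambda$. One further row, of equal entries, makes the design well conditioned on sparse vectors without revealing $\Lambda$.

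Additive combinatorics was used to construct restricted isometries in [17]. The product test below adapts the Hadamard-code test of [18]. Hiding a single sparse dependency is suggested by the negative-spike instances of [11, 12].

## 2. Two preliminaries

Write $\mathbb F=\mathbb F_2$. Orthogonal complements refer to the standard dot product. The *density* of a set in a coset is the fraction of the coset that it contains.

**Lemma 5.** *Under rETH there is $\delta_0>0$ such that no randomized $O(2^{\delta_0\nu})$-time algorithm solves, with probability at least $1/2$, every uniquely solvable system of at most $2\nu$ quadratic equations in $\nu$ variables over $\mathbb F$.*

*Proof.* By the sparsification lemma [19], it suffices to consider 3SAT with $\nu_0$ variables and $m_0=O(\nu_0)$ clauses. A clause is an equation $l_1l_2l_3=0$ with each $l_i$ affine. Replace it by $w=l_1l_2$ and $wl_3=0$, where $w$ is a new variable. This preserves the number of solutions.

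By Valiant–Vazirani [20], adding at most $\nu_0+1$ random affine equations makes a satisfiable system uniquely solvable with probability $\Omega(1/\nu_0)$. There are $\nu=\nu_0+m_0=O(\nu_0)$ variables and at most $2\nu$ equations. ∎

For even $N$, put $q=2^{N/2}$ and $F_{\eta\xi}=q^{-1}(-1)^{\eta\cdot\xi}$ for $\xi,\eta\in\mathbb F^N$. The matrix $F$ is orthogonal.

Let $\mathcal E(B)$ count the quadruples in $B^4$ with sum zero. We use the following consequence of the Balog–Szemerédi–Gowers theorem and Ruzsa's theorem [21, Chapters 2 and 5].

> **(BSGR)** For every $\theta>0$ there is $c>0$, independent of $N$, such that the following holds. If $B\subseteq\mathbb F^N$ is nonempty and $\mathcal E(B)\ge\theta|B|^3$, then some coset of a subspace $H$ contains at least $c\max(|B|,|H|)$ points of $B$.

**Lemma 6.** *For all $C,\epsilon>0$ there is $c>0$, independent of $N$, with the following property. Suppose $|T_1|,|T_2|\le Cq$ and the submatrix $F_{T_2,T_1}$ has operator norm at least $\epsilon$. Then there is a subspace $H$ with $|H|\ge cq$ such that $T_1$ has density at least $c$ in a coset of $H$, and $T_2$ has density at least $c$ in a coset of $H^\perp$.*

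*Proof.* Choose unit vectors $f,f'$ supported on $T_1,T_2$ with $\langle f',Ff\rangle\ge\epsilon$. Put $K=2\sqrt C/\epsilon$.

The entries of $f$ larger than $K/\sqrt q$ in absolute value have total $\ell_1$ norm at most $\sqrt q/K$. Since $\|f'\|_1\le\sqrt{Cq}$, they contribute at most $\epsilon/2$ to the inner product. Set them to zero.

For $B\subseteq T_1$, expanding the fourth power gives $\|F(f\mathbf 1_B)\|_4^4\le K^4\mathcal E(B)/q^4$. Also $\|f'\|_{4/3}\le(Cq)^{1/4}$. By Hölder's inequality,
$$|\langle f',F(f\mathbf 1_B)\rangle|\le K\big(C\mathcal E(B)/q^3\big)^{1/4}.$$
This is at most $\epsilon/4$ when $\mathcal E(B)\le\theta q^3$, for a suitable $\theta=\theta(C,\epsilon)>0$.

If instead $\mathcal E(B)>\theta q^3$, then $|B|\ge\theta^{1/3}q$ and $\mathcal E(B)\ge\theta C^{-3}|B|^3$. By (BSGR), $B$ has a piece of size at least $c_1\max(q,|H|)$ inside a coset of some subspace $H$, where $c_1=c_1(C,\epsilon)$.

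Starting from $T_1$, remove such pieces until the remainder has $\mathcal E\le\theta q^3$. There are at most $C/c_1$ pieces. So one piece $B_0$, with its subspace $H$, satisfies
$$|\langle f',F(f\mathbf 1_{B_0})\rangle|\ge\epsilon_1:=\epsilon c_1/(4C).$$
The vector $F(f\mathbf 1_{B_0})$ has norm at most one and squared mass at least $\epsilon_1^2$ on $T_2$. Its absolute value is constant on cosets of $H^\perp$. Hence $T_2$ has density at least $\epsilon_1^2$ in one of these cosets. ∎

## 3. Encoding the solution as a subspace

Fix an integer $d$ and put $D=2d^5$. Take a system as in Lemma 5. Adding boundedly many variables constrained to be zero, assume $\nu=md$, where $D\mid m$ and $m\ge6D$.

Arrange the unique solution as an $m\times d$ matrix $\Theta$ with columns $\theta_1,\dots,\theta_d$. Since $x^2=x$ in $\mathbb F$, the system can be written as
$$\sum_{j,j'\le d}B_{ljj'}(\theta_j,\theta_{j'})=c_l\qquad(l\le2d), \tag{3}$$
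with known bilinear maps $B_{ljj'}:\mathbb F^m\times\mathbb F^m\to\mathbb F^m$ and known $c_l\in\mathbb F^m$.

Let $\Psi$ be the $m\times D$ matrix whose column $(l,j,j',i,i')$ is $B_{ljj'}(\theta_i,\theta_{i'})$. Pad $\Theta$ with zero columns to width $D$, and stack it above $\Psi$. Cut the result into $M=2m/D$ square blocks $Z_1,\dots,Z_M$.

Write elements of $U=\mathbb F^D\times\mathbb F^D$ as $u=(u^1,u^2)$, and define
$$G_b(u^1,u^2)=(Z_b^\top u^2,\ Z_bu^1).$$
Each $G_b$ is symmetric and satisfies $u\cdot G_bu=0$. Set
$$E=\{(u,G_1u,\dots,G_Mu):u\in U\}\subseteq U^{M+1},\qquad L_b=\{(w,G_bw):w\in U\}\subseteq U^2 .$$
The ambient space and the hidden subspace are
$$V=(U^{M+1})^3\times(U^2)^M,\qquad \Lambda_0=E\times E\times E^\perp\times\prod_bL_b .$$
Their dimensions are
$$\dim V=20m+6D\le21m,\qquad h:=\dim\Lambda_0=8m+4D .$$
A point of $V$ thus has only $O(\nu/d)$ bits.

**A short guess.** Fix a binary matrix $\Gamma$ with $M$ columns and $4^D\lceil\log_2M\rceil$ rows, in which every set of at most $4^D$ columns is independent. For example, take the binary expansions of the Vandermonde columns $(1,a_b,\dots,a_b^{4^D-1})$, for distinct $a_b$ in the field of order $2^{\lceil\log_2M\rceil}$.

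The matrices $\Omega_r=\sum_b\Gamma_{rb}G_b$ contain $O_d(\log\nu)$ bits in total. The reduction tries all their possible values, so we treat them as known.

**The tests.** Write a point of $V$ as $(x,x',x^*,\ell)$, with $x=(u,v_1,\dots,v_M)$ and $\ell=(w_b,z_b)_{b\le M}$. Let $\hat u\in\mathbb F^d$ be the first $d$ coordinates of $u^1$, and put
$$\hat v=(v_b^2)_{b\le M/2}\in\mathbb F^m,\qquad \hat w=(w_b^2)_{b>M/2}\in\mathbb F^m,\qquad \hat z=\sum_{b>M/2}z_b^1\in\mathbb F^D .$$
Define $\hat u',\hat v'$ from $x'$ in the same way. On $\Lambda_0$ we have
$$\hat v=\Theta\hat u,\qquad\hat v'=\Theta\hat u',\qquad\hat z=\Psi^\top\hat w. \tag{4}$$

Consider the following conditions, imposed for all values of their indices.

- **(Q)** $x\cdot x^*=0$, $\ x'\cdot x^*=0$ and $w_b\cdot z_b=0$.
- **(T1)** $w_b^1\cdot v_b^1=z_b^2\cdot u^2$ and $w_b^2\cdot v_b^2=z_b^1\cdot u^1$.
- **(T2)** $\sum_b\Gamma_{rb}v_b=\Omega_ru$.
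- **(T3)** For $b\le M/2$, the last $D-d$ coordinates of $z_b^1$ vanish.
- **(T4)** $\hat w\cdot B_{ljj'}(\hat v,\hat v')=\sum_{i,i'}\hat z_{(l,j,j',i,i')}\,\hat u_i\hat u'_{i'}$.
- **(T5)** $\sum_{j,j'}\hat z_{(l,j,j',j,j')}=\hat w\cdot c_l$.
- **(N)** If $w_b=0$, then $z_b=0$.

Let $\mathcal P_0\subseteq V$ be the set of points satisfying all these conditions. Let $\mathcal D_0\subseteq V$ be the set satisfying (Q). Membership can be checked without knowing $\Theta$.

By (3), (4) and the definition of $G_b$, we have $\Lambda_0\subseteq\mathcal P_0$. Also
$$\Lambda_0^\perp=E^\perp\times E^\perp\times E\times\prod_b\{(G_bw,w):w\in U\}\subseteq\mathcal D_0 .$$

The polar forms of the quadratic forms in (Q) are $\xi\cdot J\xi'$, where $J$ ranges over the family $\mathcal J=\{J_1,J_2,K_1,\dots,K_M\}$ of symmetric maps. Here
$$J_1(x,x',x^*,\ell)=(x^*,0,x,0),\qquad J_2(x,x',x^*,\ell)=(0,x^*,x',0),$$
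and $K_b$ swaps $w_b$ with $z_b$ and sets all other components to zero.

Call a subspace $H\subseteq V$ **closed** if $JH\subseteq H^\perp$ and $JH^\perp\subseteq H$ for all $J\in\mathcal J$. This condition is symmetric in $H$ and $H^\perp$. If (Q) holds throughout a coset of $H$ and throughout a coset of $H^\perp$, then second differences show that $H$ is closed. In particular, $\Lambda_0$ is closed.

**Lemma 7.** *Let $H$ be closed.*

*(i) $H=E'\times E'\times E'^\perp\times\prod_bL'_b$ for some subspaces $E'$ and $L'_b$, where swapping the two halves of $U^2$ maps $L'_b$ onto $L_b'^\perp$. In particular, $\dim L'_b=2D$.*

*(ii) If $\xi\notin H$, then $J\xi\notin H^\perp$ for some $J\in\mathcal J$.*

*Proof.* $H$ is invariant under every product of two members of $\mathcal J$. The maps $J_1^2$, $J_2^2$ and $K_b^2$ are the projections onto $(x,x^*)$, $(x',x^*)$ and $(w_b,z_b)$. Their sums and products include the projections onto $x$, $x'$ and $x^*$ separately. So $H$ is the product of its projections.

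The maps $J_2J_1$ and $J_1J_2$ show that the first two factors agree. Call this factor $E'$. The two inclusions for $J_1$ show that the third factor is $E'^\perp$. The two inclusions for $K_b$ give the claim about $L'_b$.

For (ii), suppose $J\xi\in H^\perp$ for all $J$. Then $J^2\xi\in H$ for all $J$. Since $I=J_1^2+J_2^2+J_1^2J_2^2+\sum_bK_b^2$, we get $\xi\in H$. ∎

Call $H\subseteq V$ **good** if $\mathcal P_0$ has density greater than $7/8$ in some coset of $H$, and $\mathcal D_0$ has density greater than $7/8$ in some coset of $H^\perp$.

**Lemma 8.** *A good subspace is closed and has dimension at most $h$. Equality holds only for $\Lambda_0$.*

*Proof.* A nonzero Boolean polynomial of degree at most three is nonzero on at least $1/8$ of its domain. So (Q) holds identically on both cosets, and (T1)–(T5) hold identically on the first. Hence $H$ is closed and has the form in Lemma 7(i).

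Each equation in (T1)–(T5) is multilinear in those of $x,x',\ell$ that it involves. Taking a difference in each such argument shows that it holds on $H$ itself.

*Step 1: few blocks are degenerate.* Put $R_b=\{z:(0,z)\in L'_b\}$, and call $b$ degenerate if $R_b\ne0$. By Lemma 7(i), the projection of $L'_b$ to its first half is $R_b^\perp$.

Let $(w_0,z_0)+L'_b$ be the corresponding factor of our coset of $H$. The form $w\cdot z$ vanishes on it, so $w_0\in R_b^\perp$. This factor therefore contains exactly $|R_b|$ points with $w=0$.

If $b$ is degenerate, at least one of these points violates (N). So a uniform point of the coset violates (N) at $b$ with probability at least $4^{-D}$, independently over $b$. Since $(1-4^{-D})^{4^D}<7/8$, fewer than $4^D$ blocks are degenerate.

*Step 2: the dimension bound.* Adding the two equations of (T1) gives $w_b\cdot v_b+z_b\cdot u=0$ for all $x\in E'$ and all $(w_b,z_b)\in L'_b$. By Lemma 7(i),
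$$(u,v_b)\in L'_b\qquad\text{for all }x\in E'. \tag{5}$$
If $u=0$, then $v_b=0$ at every nondegenerate block. Condition (T2) and the choice of $\Gamma$ then force all $v_b$ to vanish. So $x\mapsto u$ is injective on $E'$, and $\dim E'\le2D$. Therefore
$$\dim H=\dim E'+\dim U^{M+1}+2DM\le h .$$

*Step 3: equality.* If $\dim H=h$, then $E'=\{(u,G'_1u,\dots,G'_Mu):u\in U\}$ for some matrices $G'_b$. By (5) and dimension counting, $L'_b$ is the graph of $G'_b$. By Lemma 7(i), $G'_b$ is symmetric, say
$$G'_b=\begin{pmatrix}S_1&Z_b'^\top\\ Z'_b&S_2\end{pmatrix}.$$
The second equation of (T1) gives $w^2\cdot S_2u^2=u^1\cdot S_1w^1$ for all $u,w$. Hence $S_1=S_2=0$.

By (T3), the first $M/2$ blocks $Z'_b$ form a zero-padded $m\times d$ matrix $\Theta'$. By (T4), the remaining blocks form the matrix with columns $B_{ljj'}(\theta'_i,\theta'_{i'})$. By (T5), $\Theta'$ solves (3). Uniqueness gives $\Theta'=\Theta$, so $H=\Lambda_0$. ∎

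## 4. Amplification

Take $g$ copies, and put $\Lambda=\Lambda_0^g\subseteq V^g$. Define
$$\mathcal P=\{(\xi_1,\dots,\xi_g)\in\mathcal P_0^g:\ \xi_i\cdot J\xi_j=0\text{ for all }i\ne j,\ J\in\mathcal J\}.$$
Define $\mathcal D$ from $\mathcal D_0$ in the same way. Since $\Lambda_0$ is closed, $\Lambda\subseteq\mathcal P$ and $\Lambda^\perp\subseteq\mathcal D$.

It is essential that the number of copies needed does not depend on $d$.

**Lemma 9.** *For every $c\in(0,1)$ there is $g_0$, depending only on $c$, such that the following holds for $g\ge g_0$. Suppose $H\subseteq V^g$ is a subspace with $|H|\ge c|\Lambda|$, and $\mathcal D$ has density at least $c$ in a coset of $H^\perp$. Then $\mathcal P\setminus\Lambda$ has density less than $c$ in every coset of $H$.*

*Proof.* Put $r=\lceil\log_2(1/c)\rceil+1$, so that $c\ge2^{1-r}$, and take $g>38r^2$. Suppose for contradiction that $\xi$ is uniform on a coset of $H$ and $\Pr(\xi\in\mathcal P\setminus\Lambda)\ge c$.

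Fix any ordering of the copies, and define
$$H_j=\{\zeta_j:\zeta\in H,\ \zeta_1=\dots=\zeta_{j-1}=0\},$$
$$H'_j=\{\eta_j:\eta\in H^\perp,\ \eta_{j+1}=\dots=\eta_g=0\}.$$
We have $H_j\perp H'_j$, $\ \sum_j\dim H_j=\dim H$ and $\sum_j\dim H'_j=\dim H^\perp$. Hence $H'_j=H_j^\perp$.

Given the earlier copies, $\xi_j$ is uniform on a coset of $H_j$. Since $(7/8)^{6r}<c$, for all but at most $6r$ indices $j$ some coset of $H_j$ has $\mathcal P_0$-density greater than $7/8$. The same argument applies to the coset of $H^\perp$, in reverse order. So **all but at most $12r$ of the $H_j$ are good.**

Let $I\subseteq\{2,\dots,g\}$ be a set of good indices. Suppose $\xi_1\notin H_j$, where $j\in I$. Lemma 7(ii) gives a $J$ for which $\xi_j\mapsto\xi_1\cdot J\xi_j$ is balanced on every coset of $H_j$. Revealing the copies in order therefore gives
$$\Pr\Big(\xi\in\mathcal P,\ \xi_1\notin\bigcup_{j\in I}H_j\Big)\le2^{-|I|}. \tag{6}$$

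First take $|I|=r$. By (6), $\xi_1$ lies in $\bigcup_{j\in I}H_j$ with probability at least $c-2^{-r}\ge2^{-r}$. This union has at most $r2^h$ points, by Lemma 8. So the projection of $H$ to the first copy has dimension at most $h+2r$.

The ordering was arbitrary, so this bound holds for the projection to every copy. Consequently $\dim H_j\le h+2r$ for every $j$, in every ordering.

Let $n_1$ count the good indices with $H_j\ne\Lambda_0$. Lemma 8 gives
$$gh-r\le\dim H\le gh+12r\cdot2r-n_1 .$$
Thus $n_1\le24r^2+r$, and at least $g-38r^2$ good indices $j\ge2$ have $H_j=\Lambda_0$. Using these indices in (6),
$$\Pr(\xi\in\mathcal P,\ \xi_1\notin\Lambda_0)\le2^{38r^2-g}.$$
Any copy can be placed first. A union bound gives $c\le g2^{38r^2-g}$, which is false for large $g$. ∎

On the dual side we need only the following fact:
$$\mathcal D\text{ has density at most }2^{1-g}\text{ in every coset of }\Lambda^\perp\text{ other than }\Lambda^\perp. \tag{7}$$
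Indeed, in such a coset some component $\eta_i$ always lies outside $\Lambda_0^\perp$. Condition on its value. Lemma 7(ii), applied to $\Lambda_0^\perp$, gives a $J$ with $J\eta_i\notin\Lambda_0$. The other components then satisfy $\eta_i\cdot J\eta_j=0$ independently, each with probability $1/2$.

We now equalize dimensions. Put $a=\dim\Lambda^\perp-\dim\Lambda\ge0$. Identify $V^g\times\mathbb F^a$ with $\mathbb F^N$, where $N=2\dim\Lambda^\perp$, and set
$$S_1=\Lambda\times\mathbb F^a,\qquad S_2=\Lambda^\perp\times\{0\},\qquad \mathcal C_1=\mathcal P\times\mathbb F^a,\qquad\mathcal C_2=\mathcal D\times\{0\}.$$
Then $S_i\subseteq\mathcal C_i$, $\ S_2=S_1^\perp$ and $|S_1|=|S_2|=q=2^{N/2}$.

**Proposition 10.** *For all $C,\epsilon>0$ there is $g_0(C,\epsilon)$ such that the following holds for $g\ge g_0$. If $T_i\subseteq\mathcal C_i$ and $|T_i|\le Cq$ for $i=1,2$, then*
$$\big\|(F-q^{-1}\mathbf 1_{S_2}\mathbf 1_{S_1}^\top)_{T_2,T_1}\big\|\le\epsilon .$$

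*Proof.* We bound the columns outside $S_1$ and inside $S_1$ separately.

Suppose $\|F_{T_2,\,T_1\setminus S_1}\|\ge\epsilon/2$. Lemma 6 gives a constant $c=c(C,\epsilon)$ and a subspace $\tilde H\subseteq\mathbb F^N$. Let $H$ be its projection to $V^g$. Then $|H|\ge cq/2^a=c|\Lambda|$, and $\mathcal P\setminus\Lambda$ has density at least $c$ in a coset of $H$.

The coset of $\tilde H^\perp$ given by Lemma 6 meets $V^g\times\{0\}$ in a coset of $H^\perp\times\{0\}$. This intersection contains all its points of $\mathcal C_2$. So $\mathcal D$ has density at least $c$ in a coset of $H^\perp$. For large $g$ this contradicts Lemma 9.

Now let $f$ be supported on $S_1$. The vector $Ff$ is constant on cosets of $S_2$. Subtracting $q^{-1}\mathbf 1_{S_2}\mathbf 1_{S_1}^\top f$ sets it to zero on $S_2$. By (7), what remains has norm at most $2^{(1-g)/2}\|f\|$ on $\mathcal C_2$. This is at most $\epsilon\|f\|/2$ for large $g$. ∎

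## 5. The design matrix

Index the columns by the disjoint union $\mathcal C_1\sqcup\mathcal C_2$. Put $S=S_1\sqcup S_2$ and $s=2q$. Then
$$s\le2^{21gm},\qquad p\le s^2. \tag{8}$$

For $f=(f_1,f_2)$, extend each part by zero to $\mathbb F^N$ and define
$$A_0f=Ff_1-f_2 .$$
We have $A_0\mathbf 1_S=0$ and $\|A_0\|^2\le2$.

Let $\sigma_i$ be the sum of $f_i$ over $S_i$. Fix any $C,\epsilon'>0$, and take $g$ large in terms of these two constants only. Proposition 10 shows that every $Cs$-sparse $f$ satisfies
$$\Big|\,\|A_0f\|^2-\|f\|^2+\frac4s\sigma_1\sigma_2\Big|\le\epsilon'\|f\|^2. \tag{9}$$

Let $k=\lceil\tau s\rceil$ in case (a) of Theorem 1, and $k=\lceil ts\rceil$ in case (b). Choose a rational $\alpha$ with $\alpha^2k=1+o(1)$ as $s\to\infty$. Define
$$A=\begin{pmatrix}A_0\\ \alpha\mathbf 1^\top\end{pmatrix},\qquad y=A\mathbf 1_S=\begin{pmatrix}0\\ \alpha s\end{pmatrix}.$$
Both can be written down without knowing $S$.

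By (9), for $Cs$-sparse $f$ the quantity $\|Af\|^2$ is within $(\epsilon'+o(1))\|f\|^2$ of
$$R(f)=\|f\|^2-\frac4s\sigma_1\sigma_2+\frac1k(\mathbf 1^\top f)^2 .$$

**Lemma 11.** *(i) If $f$ is $k$-sparse, then $R(f)\le2\|f\|^2$.*

*(ii) Let $t'\ge2$, with $t's$ an integer, and put $\zeta=s/k$. If $f$ is $t's$-sparse, then $R(f)\ge(1-\mu)\|f\|^2$, where $\mu$ is the positive root of*
$$\mu^2+(\zeta t'-1)\mu-\zeta(t'-1)=0 .$$

*Proof.* In each part, let $T$ contain the support of $f$ and have exactly the stated size, adjoining zero coordinates if necessary.

(i) Since $|T\cap S|\le s$,
$$\|f\|^2-\frac{(\mathbf 1^\top f)^2}{k}=\min_{z\in\mathbb R}\sum_{i\in T}(f(i)-z)^2\ge\frac1s\sum_{\{i,j\}\subseteq T\cap S}(f(i)-f(j))^2 .$$
Keep only the pairs with $i\in S_1$ and $j\in S_2$, and use $(f(i)-f(j))^2\ge-4f(i)f(j)$. The right side is then at least $-4\sigma_1\sigma_2/s$, which proves (i).

(ii) Since $4\sigma_1\sigma_2\le(\sigma_1+\sigma_2)^2$, we have $R(f)\ge\|f\|^2+f^\top Qf$, where
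$$Q=\frac\zeta s\mathbf 1_T\mathbf 1_T^\top-\frac1s\mathbf 1_{T\cap S}\mathbf 1_{T\cap S}^\top .$$
Put $\omega=|T\cap S|/s\in[0,1]$. The two possibly nonzero eigenvalues of $Q$ have sum $\zeta t'-\omega$ and product $-\zeta\omega(t'-\omega)$. So its least eigenvalue $-\mu'\le0$ satisfies
$$\mu'^2+(\zeta t'-\omega)\mu'-\zeta\omega(t'-\omega)=0 .$$
For fixed $\mu'\ge0$, the left side is nonincreasing in $\omega\in[0,1]$, because $t'\ge2$. Its value at $\omega=1$ is therefore at most zero, and so $\mu'\le\mu$. ∎

Now let $s\to\infty$.

**Case (a).** Take $t'=1+k/s$. In the limit, $\mu^2+\mu/\tau=1$, which gives
$$\frac2{1-\mu}=2\tau+1+\sqrt{4\tau^2+1}.$$

**Case (b).** Take $t'=k/s$. In the limit, $\mu=\sqrt{1-1/t}$. Scaling the interval $[1-\mu,2]$ to have midpoint one gives half-width $(1+\mu)/(3-\mu)$. Rescale $A$ and $y$ by a rational approximation of the corresponding factor.

In both cases, for small $\epsilon'$ and large $s$, the design satisfies the promise of Theorem 1.

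## 6. Proofs of the lower bounds

**Lemma 12.** *Suppose $g\ge2\log_2(1/\rho)$ and $g\mid d$. Given a set $T$ satisfying (2), one can find $\Theta$ with probability $0.99$ in time $2^{84\gamma\nu}\,\mathrm{poly}(\nu)$, apart from the time to read $T$.*

*Proof.* For some $i\in\{1,2\}$ we have $|T\cap S_i|\ge\rho q$. Try both values of $i$.

Draw $n_0=4d/g$ independent uniform elements of $T$. By (8), all of them lie in $S_i$ with probability at least
$$(\rho s^{-\gamma}/2)^{n_0}\ge(\rho/2)^{n_0}\,2^{-84\gamma\nu}.$$

Each point of $S_1$ contains $g$ elements of $E$, in its $x$-components. Each point of $S_2$ contains $g$ elements of $E$, in its $x^*$-components. So on this event we obtain $4d$ pairs $(\hat u,\Theta\hat u)$.

If the points were uniform on $S_i$, the vectors $\hat u$ would be independent and uniform in $\mathbb F^d$. They would fail to span with probability at most $2^{d-4d}$. Sampling from $T\cap S_i$ instead multiplies this bound by at most $\rho^{-n_0}\le2^{2d}$. So they span with probability at least $1/2$, and linear algebra then gives $\Theta$.

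Repeat $O(2^{84\gamma\nu})$ times, checking each candidate against (3). ∎

**Proof of Theorem 1.** Put $\gamma=\delta_0/100$, with $\delta_0$ from Lemma 5. Suppose a polynomial-time screening algorithm exists.

Choose $g$ large enough for Section 5 and Lemma 12. This choice depends only on $\rho$, $\epsilon$, and $\tau$ or $t$.

By (8), constructing $(A,y)$ and running the algorithm takes time $2^{O(g\nu/d)}$. The constant in the exponent does not depend on $d$. Choose $d$ to be a multiple of $g$ so large that this time is $O(2^{\gamma\nu})$.

Try all of the polynomially many guesses for $(\Omega_r)$, stopping each run at this time bound. For the correct guess, the promise holds and the algorithm returns a set satisfying (2) with probability at least $2/3$. Lemma 12 then finds $\Theta$. Wrong guesses do no harm, since candidates are verified.

The total time is $2^{84\gamma\nu}\mathrm{poly}(\nu)$, and the success probability exceeds $1/2$. This contradicts Lemma 5.

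To reduce the number of rows, multiply $A$ and $y$ by a normalized random sign matrix with $O(s\log p)$ rows. By the net argument and union bound of [22], with probability $1-o(1)$ this preserves $\|Af\|^2$ within a factor $1\pm\epsilon'$ for all $Cs$-sparse $f$. ∎

**Proof of Theorem 2.** Put $\Sigma=A^\top A$. Draw a standard Gaussian vector $\mathsf g$, and independently draw $W$ and $\varepsilon$. Output
$$X=A^\top\mathsf g,\qquad Y=\mathsf g^\top y+\varepsilon .$$
Then $X\sim N(0,\Sigma)$ and $Y=X^\top\mathbf 1_S+\varepsilon$. So we can simulate any polynomial number of samples from $(A,y)$, to any polynomial number of bits and with negligible error. A procedure as in the statement would contradict Theorem 1. ∎

**Proof of Theorem 3.** Choose $\lambda$, the square of a rational, with $\lambda\ge2/(\kappa-1)$ and $\lambda t<1+\lambda$. Choose $\rho>0$ with $\lambda t<1+\lambda-2\rho$. Arrange (9) with $C=t$ and $\epsilon'=\rho$.

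Following the form of the objective in [14], consider the least squares function
$$\Phi(f)=\|A_0f\|^2+\lambda\|f-\mathbf 1\|^2 .$$
Its condition number is at most $1+2/\lambda\le\kappa$, and $\Phi(\mathbf 1_S)=\lambda p-\lambda s$.

Suppose $f$ is $ts$-sparse and its support meets $S$ in fewer than $\rho s$ points. Then $4\sigma_1\sigma_2/s\le\rho\|f\|^2$. By (9),
$$\Phi(f)\ge\lambda p+(1+\lambda-2\rho)\|f\|^2-2\lambda\sqrt{ts}\,\|f\|\ge\lambda p-\frac{\lambda^2ts}{1+\lambda-2\rho}.$$
For large $s$ this exceeds $\Phi(\mathbf 1_S)+1$. So the support of any valid output satisfies (2), and we conclude as in Theorem 1. ∎

## 7. Proof of Proposition 4

Put $v=\hat\beta-\beta$. Both $\hat\beta$ and $\beta$ are feasible, so $\|A_j^\top Av\|\le2\lambda$ for every $j$.

Let $S_0$ index the $s$ largest blocks of $v$, and put $a=\|v_{S_0}\|$. We may assume $a>0$. Minimality of $\hat\beta$ gives
$$\sum_{j\notin S_0}\|v_j\|\le\sum_{j\in S_0}\|v_j\|\le\sqrt s\,a .$$
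Put $\alpha=\sqrt s\,a/k$. Let $v'$ consist of the blocks in $S_0$ together with the $k_1\le k$ other blocks of norm greater than $\alpha$.

For the remaining blocks, the numbers $\|v_j\|/\alpha$ lie in $[0,1]$ and sum to at most $k-k_1$. They are therefore the inclusion probabilities of a random set of size at most $k-k_1$. Define $z_j=\alpha v_j/\|v_j\|$ on this set and $z_j=0$ elsewhere. Then
$$\mathbb Ez=v-v',\qquad\|z\|^2\le k\alpha^2\le(s/k)\|v'\|^2 .$$

The vector $z$ is $k$-sparse, and $2v'+z$ is $(s+k)$-sparse. Hence
$$4\langle Av',Av\rangle=\mathbb E\big[\|A(2v'+z)\|^2-\|Az\|^2\big]\ge4\phi_-\|v'\|^2-(\phi_+-\phi_-)\,\mathbb E\|z\|^2\ge\Delta\|v'\|^2 .$$
The left side is at most $8\lambda\sqrt{s+k}\,\|v'\|$. Since $v'$ contains the largest block of $v$, the bound follows. ∎
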